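\documentclass[a4paper, oneside, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
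\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title[The crossed braided category of the Heisenberg conformal net]{A direct computation of the crossed braided tensor category of the Heisenberg conformal net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marín-Salvador proved that the twisted and untwisted representations of the Heisenberg conformal net form the continuous Tambara-Yamagami category $\TY(\R,\chi_-,+1)$, and deduced the braided tensor category of representations of the fixed-points net. We give a short proof in which the equivalence is written down explicitly. Its tensorators come from one group of Weyl operators and the Stone-von Neumann theorem, and one hexagon identity produces the Fourier transform. We use neither the classification of Tambara-Yamagami categories, nor that of positive energy representations of loop groups, nor vertex operator algebras.
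\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Twisted representations}
A conformal net $\A$ describes a chiral conformal field theory by von Neumann algebras attached to the intervals of the circle. When a finite group $G$ acts on $\A$, the twisted representations form a $G$-crossed braided tensor category $\Rep^G(\A)$ \cite{Mu05,MS26a}, whose equivariantization is the representation category of the fixed-points net $\A^G$ \cite{MS26b}.

The basic non-rational example is the Heisenberg net $\Heis$, with $\Z/2$ changing the sign of the current. It has a real line of irreducible representations \cite{BMT88}, and a twisted sector whose fusion involves direct integrals \cite{Fre94}. In \cite{MS26c}, Marín-Salvador identified $\Rep^{\Z/2}(\Heis)$ with one of his continuous analogues \cite{MS25} of the fusion categories of Tambara and Yamagami \cite{TY98}.

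\subsection*{Main results}
Let $\chi_-(x,y)=e^{-ixy}$. We give a new proof of the main theorems of \cite{MS26c}.

\begin{maintheorem}\label{thmA}
The $\Z/2$-crossed braided $\mathrm W^*$-tensor category $\Rep^{\Z/2}(\Heis)$ is equivalent to $\TY(\R,\chi_-,+1)$, with the action and crossed braiding of Definition \ref{def:TY}. Up to equivalence, this is the only crossed braiding on $\TY(\R,\chi_-,+1)$ for which $\Z/2$ acts on $\Hilb\,\R$ by reflection.
\end{maintheorem}

\begin{maintheorem}\label{thmB}
The braided $\mathrm W^*$-tensor category $\Rep(\Heis^{\Z/2})$ is equivalent to the equivariantization $\TY(\R,\chi_-,+1)^{\Z/2}$.
\end{maintheorem}

We also recover the description of the balance obtained in \cite{MS26c}, see Section \ref{sec:fixed}.

\subsection*{The argument}
The proof in \cite{MS26c} recognizes the category indirectly. It passes to positive energy representations of loop groups, and extends fusion isomorphisms to direct integrals by approximation. It then applies the classification of \cite{MS25}, classifies the possible actions, braidings and balances, and fixes the remaining signs using the vertex operator algebra of $\Heis^{\Z/2}$. We replace these steps by three observations.
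\begin{enumerate}
\item If localized endomorphisms are allowed a multiplicity space, a direct integral of the charged automorphisms $\alpha_x$ is obtained by substituting a self-adjoint operator $X$ for $x$, and $X\mapsto\alpha_X$ is strictly monoidal. Araki duality and the split property show that there are no other untwisted objects.
\item If $\alpha_x$ is localized to the left of the twisted endomorphism $\tau$, the two commute and $c_{\alpha_x,\tau}=1$. A bump function around $\tau$ gives explicit unitaries $\tau\alpha_x\cong\tau$, and the Stone-von Neumann theorem then decomposes $\tau^2$.
\item The braiding of $\tau$ with itself is a Gaussian. A hexagon identity therefore writes the $(\tau,\tau,\tau)$-associator as a product of three Gaussians, which is the Fourier transform.
\end{enumerate}
No result of \cite{MS26c} is used. We share with that paper the general theory of twisted representations and of fixed points (Theorems \ref{thm:general} and \ref{thm:orbifold}), which holds for every conformal net.

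\subsection*{Earlier work}
The automorphisms $\alpha_x$ are due to Buchholz, Mack and Todorov \cite{BMT88}, and endomorphisms with multiplicity are the amplimorphisms of \cite{SV93}. The use of the split property on a charge transporter follows \cite{Mu98,KLM01}. Our construction of the twisted representation adapts the double cover construction of Longo and Xu \cite{LX04}. The relations between $\alpha_x$, $\tau$ and their intertwiners are a continuous version of Izumi's description of Tambara-Yamagami categories by endomorphisms \cite{Izu01}. The idea of fixing the last phase by the balance and the weight $1/16$ is taken from \cite{MS26c}; see \cite{Bis18,GLM24} for lattice theories. Crossed braidings on finite Tambara-Yamagami categories were classified in \cite{Gal22}, see also \cite{GLM24}.

\section{Preliminaries}

All Hilbert spaces are separable. We suppress their associativity and symmetry isomorphisms, and let each operator act on the tensor factor to which it belongs.

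\subsection{The continuous Tambara-Yamagami category}
On $L^2(\R)$, let $Q$ be multiplication by the variable, let $P=-i\,d/dx$, and let $T_x=e^{-ixP}$ be the translation $f\mapsto f(\cdot-x)$. Put
\[
\Fcal f(x)=\frac1{\sqrt{2\pi}}\int e^{ixy}f(y)\,dy,\qquad w(x)=e^{ix^2/2}.
\]
Then $\Fcal^2$ is the reflection $f(x)\mapsto f(-x)$. By Fresnel's integral, $w(P)$ has kernel $(2\pi)^{-1/2}e^{\pi i/4}e^{-i(x-y)^2/2}$, so that
\begin{equation}\label{eq:fresnel}
w(Q)\,w(P)\,w(Q)=e^{\pi i/4}\Fcal .
\end{equation}
We recall the Stone-von Neumann theorem \cite[Ch.~1]{Fol89}. If $X$ is self-adjoint and $T'_x$ is a strongly continuous unitary group with $T'_x(X+x)T'^*_x=X$, then $(X,T'_x)$ is unitarily equivalent to $(Q,T_x)$ acting on $L^2(\R)\otimes N$, for some Hilbert space $N$. On $L^2(\R)$, only the scalars commute with $Q$ and all $T_x$.

By the spectral theorem, an object of $\Hilb\,\R=\Rep(C_0(\R))$ is a self-adjoint operator $X$ on a Hilbert space $K_X$. The direct integral $\int^\oplus\delta_{p(t)}\,d\upsilon(t)$ is multiplication by $p$ on $L^2(\upsilon)$, and real numbers are the simple objects. Morphisms $X\to Y$ are the bounded maps intertwining $e^{itX}$ with $e^{itY}$, and $X\otimes Y$ is the operator $X+Y$ on $K_X\otimes K_Y$. In this notation, the category appearing in \cite{MS26c} reads as follows.

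\begin{definition}\label{def:TY}
The category $\TY=\TY(\R,\chi_-,+1)$ is $\Hilb\,\R\oplus\Hilb\cdot\tau$, with $X\otimes\tau=\tau\otimes X=K_X\cdot\tau$ and $\tau\otimes\tau=Q$. The non-identity associators $a_{A,B,C}:(A\otimes B)\otimes C\to A\otimes(B\otimes C)$ are
\[
a_{X,\tau,Y}=e^{-iXY},\quad a_{\tau,X,\tau}=e^{-iXQ},\quad a_{X,\tau,\tau}=e^{iXP},\quad a_{\tau,\tau,X}=e^{-iXP},\quad a_{\tau,\tau,\tau}=\Fcal .
\]
The generator of $\Z/2$ acts by $\sigma X=-X$ and $\sigma\tau=\tau$. The only non-identity structure map of the action is $\Fcal^2:\sigma\tau\otimes\sigma\tau\to\sigma(\tau\otimes\tau)$. The crossed braiding is
\[
\beta_{X,Y}=e^{-iXY},\qquad \beta_{X,\tau}=\beta_{\tau,X}=w(X),\qquad \beta_{\tau,\tau}=e^{\pi i/8}\,w(Q)^* .
\]
\end{definition}

The coherence axioms for these data need not be checked in advance. They follow from Section \ref{sec:equivalence}, where a faithful functor matches the data with those of a crossed braided category.

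Let $x\mapsto s_x$ be a bounded, $*$-strongly continuous operator-valued function. If $X$ is multiplication by $p$ on $L^2(\upsilon)$, we write $s_X$ for the decomposable operator $t\mapsto s_{p(t)}$, and similarly in two variables. The matrix entries of $s_X$ are functions of $X$, so $s_X$ is natural in $X$. Substitution respects products, adjoints and normal homomorphisms. Thus \emph{an identity depending on real parameters $x,y$ remains true for objects $X,Y$ of $\Hilb\,\R$}. We use this throughout.

\subsection{The Heisenberg conformal net}
Identify $S^1$ with $\R/\Z$. Let $\mathfrak h=H^{1/2}(S^1,\R)/\R$ be the completion of the smooth real loops modulo constants for the norm $\|f\|^2=2\pi\sum_{n>0}n|\hat f_n|^2$, with complex structure $\hat f_n\mapsto-i\operatorname{sgn}(n)\hat f_n$. The Weyl operators $W(\xi)$, $\xi\in\mathfrak h$, act irreducibly on the Fock space $H_0$ over $\mathfrak h$ and depend strongly continuously on $\xi$. For smooth $f$ and $h$,
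\[
W(h)W(f)=e^{-\frac i2\int hf'}\,W(h+f),\qquad W(h)W(f)W(h)^*=e^{i\int h'f}\,W(f).
\]
The net $\A=\Heis$ assigns to an interval $J$ the type III factor $\A(J)$ generated by the $W(f)$ with $f$ smooth and supported in $J$. Its automorphism $\sigma$ is given by $\sigma(W(f))=W(-f)$. We use three standard facts.
\begin{itemize}
\item \emph{Covariance} \cite[Ch.~9]{PS86}: for each orientation-preserving diffeomorphism $\varphi$ of $S^1$, the map $W(f)\mapsto W(f\circ\varphi^{-1})$ is implemented by a unitary on $H_0$.
\item \emph{Split property} \cite{MTW18}: if $J$ and $J'$ have disjoint closures, then $aa'\mapsto a\otimes a'$ extends to an isomorphism $\A(J)\vee\A(J')\cong\A(J)\vt\A(J')$.
\item \emph{Araki duality} \cite{Ara63}: for a real subspace $D\subset\mathfrak h$, the commutant of $\{W(f):f\in D\}$ is generated by the $W(\xi)$ such that $\operatorname{Im}\langle\xi,f\rangle=0$ for all $f\in D$.
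\end{itemize}

\subsection{The crossed balanced category of twisted representations}
Unless we say otherwise, intervals are now open with closure in $(0,1)$. ``Near $J$'' means on a neighbourhood of the closure of $J$. Let $\A_\infty=\bigcup_J\A(J)$.

An object of $\Ccal_d$, for $d\in\{0,1\}$, is a Hilbert space $K$ with a unital $*$-homomorphism $\rho:\A_\infty\to\bigcup_J B(K)\vt\A(J)$ that is \emph{localized} in some interval $J$. This means that $\rho(a)=1\otimes a$ on intervals to the left of $J$, and $\rho(a)=1\otimes\sigma^d(a)$ on intervals to its right. Morphisms are the intertwiners in $\bigcup_JB(K,K')\vt\A(J)$. We apply $\rho$ and $\sigma$ to such operators entrywise. The category $\Ccal=\Ccal_0\oplus\Ccal_1$ has tensor product and $\Z/2$-action
\[
\rho\otimes\eta=\rho\eta,\qquad s\otimes t=s\rho(t)\ \ (s:\rho\to\rho'),\qquad \gamma\rho=\sigma\rho\sigma,\qquad\gamma s=\sigma(s),
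\]
where multiplicity spaces are tensored. We write $K\cdot\rho$ for $1_K\otimes\rho$.

The objects with $K=\C$, which we call \emph{endomorphisms}, are those of Müger \cite[Sec.~2]{Mu05}. As $\A(J)$ is of type III, for $K\neq0$ there is a unitary in $B(K,\C)\vt\A(J)$. Conjugating by it turns an object localized in $J$ into an endomorphism localized in $J$. So $\Ccal$ is equivalent to Müger's category with a zero object adjoined, and it inherits the following properties.
\begin{enumerate}
\item[(L1)] Objects are normal on local algebras. Every object is unitarily isomorphic to one localized in any prescribed interval.
\item[(L2)] An endomorphism localized in $J$ maps $\A(J')$ into itself whenever $J'\supset\bar J$. Morphisms between objects localized in $J$ have entries in $\A(J)$.
\item[(L3)] There is a unitary crossed braiding $c_{\rho,\eta}:\rho\eta\to(\gamma^d\eta)\rho$ for $\rho\in\Ccal_d$. If $\rho$ is localized to the left of $\eta$, then $\rho\eta=(\gamma^d\eta)\rho$ and $c_{\rho,\eta}=1$.
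\end{enumerate}
For $\rho\in\Ccal_d$ and $\rho'\in\Ccal_{d'}$, the hexagon identities read
\begin{equation}\label{eq:hex}
c_{\rho\rho',\eta}=c_{\rho,\gamma^{d'}\eta}\;\rho(c_{\rho',\eta}),\qquad
c_{\rho,\eta\eta'}=(\gamma^d\eta)(c_{\rho,\eta'})\;c_{\rho,\eta}.
\end{equation}

A \emph{$\sigma^d$-twisted representation} of $\A$ is a family of normal representations $\pi_J$ on one Hilbert space. It is indexed by all open intervals $J\subset\R$ of length less than $1$, with $\pi_J$ defined on $\A(J\bmod\Z)$. The family is compatible with inclusions and satisfies $\pi_{J+1}=\pi_J\circ\sigma^d$. These representations form $\Rep^{\Z/2}(\Heis)$. We need the following case of the general theory.

\begin{theorem}[{\cite[Sec.~3.5, Thms.~3.31 and 4.9]{MS26a}}]\label{thm:general}
The $\Z/2$-crossed braided $\mathrm W^*$-tensor categories $\Ccal$ and $\Rep^{\Z/2}(\Heis)$ are equivalent. Every twisted representation carries a strongly continuous unitary representation $V$ of the universal cover of the Möbius group, with
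\[
V(\varphi)\,\pi_J(W(f))\,V(\varphi)^*=\pi_{\varphi J}(W(f\circ\varphi^{-1})).
\]
If $e^{itL_0}$ denotes the rotation by the angle $t$, then the unitaries $e^{-2\pi iL_0}$ form a crossed balance.
\end{theorem}

On $\Ccal$, the balance is a natural family of unitaries $\theta_\rho:\rho\to\gamma^d\rho$ such that
\begin{equation}\label{eq:balance}
\theta_{\gamma\rho}=\sigma(\theta_\rho),\qquad
\theta_{\rho\rho'}=(\theta_{\gamma^{d'}\rho}\otimes\theta_{\gamma^d\rho'})\;c_{\gamma^d\rho',\rho}\;c_{\rho,\rho'} .
\end{equation}
The action of $\Z/2$ on representations is strict and leaves morphisms unchanged. Hence, for $\rho\in\Ccal_1$, the automorphism $\sigma(\theta_\rho)\theta_\rho$ corresponds to $e^{-4\pi iL_0}$.

\section{The untwisted representations}

In this section we construct a strict tensor functor $\Hilb\,\R\to\Ccal_0$ and show that it is an equivalence.

\subsection{Constructing the charged objects}
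Fix intervals $I_-<I<I_+$ with disjoint closures, and real functions $g\in C_c^\infty(I_-)$ and $g_+\in C_c^\infty(I_+)$, each of integral $\sqrt2$. Given $J$, choose $h\in C_c^\infty(0,1)$ with $h'=g$ on $J$. The automorphisms $\Ad W(xh)$ of the algebras $\A(J)$ fit together into an automorphism $\alpha_x$ of $\A_\infty$, localized in $I_-$, with
\[
\alpha_x(W(f))=e^{ix\int gf}\,W(f).
\]
Define $\alpha^+_x$ in the same way from $g_+$. Substitution gives objects $\alpha_X$ and $\alpha_X^+$ of $\Ccal_0$ with multiplicity space $K_X$. They satisfy $\alpha_X\alpha_Y=\alpha_{X+Y}$ and $\gamma\alpha_X=\alpha_{-X}$, and likewise for $\alpha^+$.

The primitive $k\in C_c^\infty(0,1)$ of $\frac12(g-g_+)$ is a bump function, equal to $1/\sqrt2$ between $I_-$ and $I_+$. Put
\[
v_x=W(xk).
\]
This one-parameter group commutes with $\A(I)$. Since $\int gk=\int_{I_-}2k'k=\frac12$, we have
\begin{equation}\label{eq:v}
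\Ad v_{2x}=\alpha_x\alpha^+_{-x},\qquad \alpha_y(v_x)=e^{ixy/2}v_x,\qquad\sigma(v_x)=v_{-x}.
\end{equation}
In particular $v_{-2Y}\in\Hom(\alpha_Y,\alpha_Y^+)$. By (L3) and naturality, any $\rho\in\Ccal_d$ localized to the left of $I_+$ satisfies
\begin{equation}\label{eq:cY}
c_{\rho,\alpha_Y}=\sigma^d(v_{2Y})\,\rho(v_{-2Y}).\qquad\text{In particular,}\quad c_{\alpha_X,\alpha_Y}=e^{-iXY}.
\end{equation}

Let $\rho\in\Ccal_0$ be an endomorphism localized in $I$. By (L3) it commutes with $\alpha_x$ and $\alpha^+_x$, hence with $\Ad v_x$. It follows that $v_y$ commutes with $\rho(v_x)$, and that
\begin{equation}\label{eq:z}
z_x=\rho(v_x)v_x^*
\end{equation}
is a strongly continuous unitary group in $\End(\rho)\subset\A(I)$. We call its generator the \emph{charge} of $\rho$.

\subsection{Characterizing $\Ccal_0$}
We first treat endomorphisms without charge, and then reduce to that case.

\begin{lemma}\label{lem:neutral}
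Let $\rho\in\Ccal_0$ be an endomorphism localized in $J$. Suppose that $\rho(W(f))=W(f)$ whenever $f\in C_c^\infty(0,1)$ is constant near $J$. Then $\rho\cong K\cdot\id$ for some Hilbert space $K$.
\end{lemma}

\begin{proof}
Choose a unitary $u:\rho\to\rho'$, where $\rho'$ is an endomorphism localized in an interval $J'$ with $\bar J\cap\bar J'=\emptyset$. Let $D$ be the space of smooth loops that are constant near $J$ and constant near $J'$. We claim that $u$ commutes with $W(f)$ for all $f\in D$. Subtracting a constant, we may assume that $f$ vanishes near $J'$. As $u$ is local, we may also cut $f$ off in a small neighbourhood of $0\in S^1$. Then both $\rho$ and $\rho'$ fix $W(f)$, which proves the claim.

Suppose that $\xi\in\mathfrak h$ satisfies $\int\xi f'=0$ for all $f\in D$. Every smooth function of integral zero supported outside $\bar J\cup\bar J'$ is such an $f'$. So $\xi$ equals a single constant almost everywhere outside $\bar J\cup\bar J'$, and we may take that constant to be zero. Choose intervals $J\Subset J_1\Subset J_2$ and $J'\Subset J_1'$ with $\bar J_2\cap\bar J_1'=\emptyset$. Mollifying $\xi$ shows that $W(\xi)\in\A(J_1')\vee\A(J_1)$. By Araki duality, $u\in\A(J_1')\vee\A(J_1)$.

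The split isomorphism $\A(J_1')\vee\A(J_2)\cong\A(J_1')\vt\A(J_2)$ carries $u$ to a unitary $\tilde u\in B(H_0)\vt\A(J_1)$. For $a\in\A(J_2)$ we have $u\rho(a)=au$, and therefore
\[
\tilde u\,(1\otimes\rho(a))=(1\otimes a)\,\tilde u .
\]
The same equation holds by locality when $a$ is localized away from $J_1$. Every Weyl operator in $\A_\infty$ is a product of elements of these two kinds, so $\tilde u$ is an isomorphism $H_0\cdot\rho\cong H_0\cdot\id$. Thus $\rho$ is a subobject of $H_0\cdot\id$. Since $\End(H_0\cdot\id)=B(H_0)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:C0}
The functor $X\mapsto\alpha_X$, $s\mapsto s\otimes1$, is an equivalence $\Hilb\,\R\to\Ccal_0$. For every endomorphism $\rho\in\Ccal_0$ localized in $I$, there is a unitary $U:\rho\to\alpha_X$ with $Uz_xU^*=e^{ixX}$.
\end{theorem}

\begin{proof}
Let $s\in\Hom(\alpha_X,\alpha_Y)$, so that its entries lie in $\A(I_-)$. If $f=t/\sqrt2$ on $I_-$, then $W(f)$ commutes with these entries and $\alpha_X(W(f))=e^{itX}\otimes W(f)$. Hence $s$ intertwines $e^{itX}$ with $e^{itY}$. The intertwining relation for general $f$ now says that the entries of $s$ commute with all $W(f)$, so they are scalars. Thus the functor is fully faithful.

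By (L1), it remains to prove the second statement. Write $z_x=e^{ixZ}$. We claim that
\[
\rho_0(W(f))=e^{-iZ\int gf}\,\rho(W(f))
\]
defines an endomorphism. Given $J$ containing the closures of $I_-$ and $I$, take $h$ with $h'=g$ on $J$ and write $W(xh)=e^{ixA}$. As $h$ is constant on $I$, the operators $A$ and $Z$ commute strongly. For $f$ supported in $J$, the unitary $\rho(W(f))$ commutes with $Z$ and satisfies
\[
e^{ixA}\rho(W(f))e^{-ixA}=\alpha_x\rho(W(f))=\rho\alpha_x(W(f))=e^{ix\int gf}\rho(W(f)).
\]
So on $\A(J)$ the formula for $\rho_0$ is that of the normal homomorphism $\Ad(e^{-iZA})\circ\rho$, which proves the claim.

The endomorphism $\rho_0$ is localized in the convex hull $J_0$ of $I_-\cup I$. If $f=x/\sqrt2$ near $J_0$, then $f-xk$ vanishes near $I$, so $\rho(W(f))=z_xW(f)$. Since $\int gf=x$, we get $\rho_0(W(f))=W(f)$. Lemma \ref{lem:neutral} provides a unitary $U:\rho_0\to K\cdot\id$. As $z_x\in\End(\rho_0)$, we have $Uz_xU^*=e^{ixX}$ for a self-adjoint operator $X$ on $K$. Then $U\rho(W(f))U^*=e^{iX\int gf}\otimes W(f)$, as required.
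\end{proof}

\section{The twisted representations}

We construct an irreducible object $\tau\in\Ccal_1$, show that every object of $\Ccal_1$ is a multiple of it, and decompose $\tau^2$.

\subsection{Constructing the twisted representation}
For a smooth $F:\R\to\R$ with $F(t+1)=-F(t)$, let $\iota F$ be the loop $t\mapsto F(2t)/\sqrt2$. These loops are dense in the complex subspace of odd Fourier modes of $\mathfrak h$. Let $H^\sigma\subset H_0$ be the Fock space over that subspace. The operators $W^\sigma(F)=W(\iota F)|_{H^\sigma}$ act irreducibly on $H^\sigma$. If $f$ is supported in an interval $J\subset\R$ of length less than $1$, put $F_f=\sum_n(-1)^nf(\cdot-n)$.

\begin{proposition}\label{prop:exists}
The formula $\pi_J(W(f))=W^\sigma(F_f)$ defines an irreducible $\sigma$-twisted representation on $H^\sigma$.
\end{proposition}

\begin{proof}
We have $\iota F_f=(f_1-f_2)/\sqrt2$, where $f_1$ and $f_2$ are the transports of $f$ to the intervals $J/2$ and $(J+1)/2$. These intervals have disjoint closures in $S^1$. Consider the maps
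\[
W(f)\ \mapsto\ W(f)\otimes1\ \mapsto\ W\big(\tfrac{f}{\sqrt2}\big)\otimes W\big(\tfrac{-f}{\sqrt2}\big)\ \mapsto\ W\big(\tfrac{f_1}{\sqrt2}\big)\otimes W\big(\tfrac{-f_2}{\sqrt2}\big)\ \mapsto\ W(\iota F_f).
\]
Each extends to a normal homomorphism. The second is implemented by the second quantization of a rotation of $\mathfrak h\oplus\mathfrak h$, the third comes from covariance, and the fourth from the split property. Restricting to $H^\sigma$ gives $\pi_J$. Compatibility with inclusions is clear, and translating $f$ by $1$ changes the sign of $F_f$. Finally, every $F$ is a finite sum of functions $F_f$, so the representation is irreducible.
\end{proof}

Fix an endomorphism $\tau\in\Ccal_1$, localized in $I$, that corresponds to $H^\sigma$. Then $\End(\tau)=\C$.

\subsection{Tensoring with a twisted object}
In degree one, the analogue of \eqref{eq:z} absorbs the automorphisms $\alpha_x$.

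\begin{lemma}\label{lem:r}
Let $\rho\in\Ccal_1$ be an endomorphism localized in $I$, and let $z_x$ be the group \eqref{eq:z} of $\rho^2$. The unitaries
\[
r_x=e^{ix^2/4}\rho(v_{-x})\,v_{-x}
\]
lie in $\Hom(\rho\alpha_x,\rho)$ and satisfy
\begin{equation}\label{eq:r}
r_xr_y=r_{x+y},\qquad\alpha_y(r_x)=e^{-ixy}r_x,\qquad z_x=w(x)\,r_x\,\rho(r_x)^*,\qquad c_{\rho,\alpha_x}=e^{ix^2}r_{2x}.
\end{equation}
Moreover, $\sigma(r_x)\Phi=\Phi r_{-x}$ for every $\Phi\in\Hom(\rho,\gamma\rho)$.
\end{lemma}

\begin{proof}
By (L3), $\alpha_x\rho=\rho\alpha_x$ and $\alpha^+_x\rho=\rho\alpha^+_{-x}$. With \eqref{eq:v}, this gives
\[
\Ad v_y\circ\rho=\rho\circ\Ad v_{-y}\circ\alpha_y .
\]
Hence $\rho(v_y)v_y\in\Hom(\rho,\rho\alpha_y)$. Evaluating the same equation on $v_x$ gives
\begin{equation}\label{eq:comm}
v_y\,\rho(v_x)=e^{ixy/2}\rho(v_x)\,v_y .
\end{equation}
This implies the group law, so $r_x=r_{-x}^*\in\Hom(\rho\alpha_x,\rho)$. The formula for $\alpha_y(r_x)$ follows from \eqref{eq:v}. Next, \eqref{eq:comm} and \eqref{eq:cY} give
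\begin{align*}
\rho(r_x)r_x^*&=\rho^2(v_{-x})\rho(v_{-x})\,v_x\,\rho(v_x)=w(x)\,\rho^2(v_{-x})v_x=w(x)\,z_{-x},\\
c_{\rho,\alpha_x}&=v_{-2x}\,\rho(v_{-2x})=e^{2ix^2}\rho(v_{-2x})v_{-2x}=e^{ix^2}r_{2x}.
\end{align*}
Finally, $\Phi\in\A(I)$ commutes with $v_x$, so $\sigma(r_x)\Phi=e^{ix^2/4}(\gamma\rho)(v_x)\,\Phi\,v_x=\Phi r_{-x}$.
\end{proof}

In particular, $r_X$ is a unitary from $\alpha_X\rho=\rho\alpha_X$ to $K_X\cdot\rho$.

\begin{theorem}\label{thm:C1}
The functor $K\mapsto K\cdot\tau$ is an equivalence $\Hilb\to\Ccal_1$.
\end{theorem}

\begin{proof}
It is fully faithful because $\End(\tau)=\C$. Let $\rho\in\Ccal_1$ be an endomorphism localized in $I$. By Theorem \ref{thm:C0}, $\tau^2\cong\alpha_X$ and $\tau\rho\cong\alpha_Y$ for some $X,Y$, with $K_X\neq0$. Lemma \ref{lem:r}, applied to $\rho$ and to $\tau$, gives $K_X\cdot\rho\cong\tau\tau\rho\cong K_Y\cdot\tau$. So $\rho$ is a subobject of a multiple of $\tau$, and hence is a multiple of $\tau$.
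\end{proof}

\subsection{The square of the twisted representation}
From now on, $r_x$ belongs to $\tau$ and $z_x$ to $\tau^2$. Put $l_x=w(x)^*r_x$, regarded as a morphism $\alpha_x\tau\to\tau$. By \eqref{eq:r},
\begin{equation}\label{eq:l}
l_{x+y}=l_x\,\alpha_x(l_y)=w(x)^*e^{-ixy}\,r_x\,l_y .
\end{equation}

\begin{proposition}\label{prop:square}
There is a unitary $U:\tau^2\to\alpha_Q$ such that
\begin{equation}\label{eq:U}
Uz_xU^*=e^{ixQ},\qquad U\tau(r_x)U^*=T_x,\qquad Ur_xU^*=w(x)^*e^{ixQ}T_x=w(Q)T_xw(Q)^* .
\end{equation}
The unitary $\Lambda=l_QU:\tau^3\to L^2(\R)\cdot\tau$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda z_x\Lambda^*=e^{ixQ},\qquad\Lambda\,\tau(z_x)\,\Lambda^*=e^{-ixP}.
\end{equation}
\end{proposition}

\begin{proof}
Take $U:\tau^2\to\alpha_X$ from Theorem \ref{thm:C0}. The unitaries $U\tau(r_x)U^*$ lie in $\Hom(\alpha_{X+x},\alpha_X)=\Hom(X+x,X)$ and form a strongly continuous group. By the Stone-von Neumann theorem, we may assume that $K_X=L^2(\R)\otimes N$, with $X=Q$ and $U\tau(r_x)U^*=T_x$. The formula for $Ur_xU^*$ then follows from the formula for $z_x$ in \eqref{eq:r}.

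We prove \eqref{eq:Lambda} before showing that $N=\C$. The first equation holds because $l_Q$ commutes with $Q$. For the second, \eqref{eq:r} gives $\tau(z_x)=w(x)\tau(r_x)\tau^2(r_{-x})$, so
\[
U\tau(z_x)U^*=w(x)\,T_x\,\alpha_Q(r_{-x})=w(x)\,T_x\,e^{ixQ}r_{-x}.
\]
Using $l_QT_x=T_xl_{Q+x}$ and \eqref{eq:l}, we obtain
\[
\Lambda\tau(z_x)\Lambda^*=T_x\,l_{Q+x}\,w(x)e^{ixQ}r_{-x}\,l_Q^*=T_x .
\]

Let $\Ncal=U^*B(N)U\subset\End(\tau^2)\subset\A(I)$. Conjugation by $\Lambda$ identifies $\End(\tau^3)$ with $B(L^2(\R)\otimes N)$ and $\Ncal$ with $B(N)$. By \eqref{eq:Lambda}, $\Ncal$ is therefore the commutant in $\End(\tau^3)$ of all $z_x$ and $\tau(z_x)$.

Take $t\in\Ncal$. By \eqref{eq:U} it commutes with $z_x$ and $r_x$, so $\tau(t)\in\End(\tau^3)$ commutes with $\tau(z_x)$ and $\tau(r_x)$. It also commutes with $r_x$, because $\alpha_x(t)=t$ and $r_x\tau(\alpha_x(t))=\tau(t)r_x$. By \eqref{eq:r}, it then commutes with $z_x$. Thus $\tau(\Ncal)\subset\Ncal$, and so $\tau^2(\Ncal)\subset\Ncal$. But $\Ncal\subset\End(\tau^2)$ commutes with the image of $\tau^2$. Hence $\tau^2(\Ncal)$ lies in the centre of the factor $\Ncal$. As $\tau^2$ is injective, $\Ncal=\C$, and so $N=\C$.
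\end{proof}

\section{Determining the phases}

We now compute $c_{\tau,\tau}$, read off the remaining identities from the two hexagons, and assemble the proof of Theorem \ref{thmA}.

\subsection{The braiding of $\tau$ with itself}
The one number we need is the lowest weight of $H^\sigma$. Its value is well known, and we include the short calculation.

\begin{lemma}\label{lem:weight}
It holds that $\sigma(\theta_\tau)\theta_\tau=e^{-\pi i/4}$.
\end{lemma}

\begin{proof}
Write $W^\sigma(F)=e^{ij(F)}$, with $j(F)=\sqrt{2\pi}\sum_{m\in\Z+1/2}\hat F_mj_m$. Here $j_m^*=j_{-m}$ and $[j_m,j_n]=m\delta_{m+n,0}$, and $j_m$ annihilates the Fock vacuum $\Omega$ for $m>0$. By Theorem \ref{thm:general},
\[
V(\varphi)\,j(F)\,V(\varphi)^*=j(F\circ\varphi^{-1}).
\]
Taking $\varphi$ to be a rotation and using irreducibility, we get $L_0=\Delta+\sum_{m>0}j_{-m}j_m$ for some $\Delta\in\R$.

The eigenspaces of $L_0$ are finite-dimensional. Averaging over rotations shows that smooth vectors for $V$ are dense in each of them, so all eigenvectors are smooth. We may thus differentiate the displayed relation between eigenvectors. For the usual generators $L_0,L_{\pm1}$ of $V$, this gives $[L_n,j_m]=-mj_{m+n}$.

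Now $L_1\Omega=0$, and $L_{-1}\Omega$ lies in the eigenspace $\C\,j_{-1/2}^2\Omega$. Comparing
\[
j_{1/2}L_{-1}\Omega=\tfrac12j_{-1/2}\Omega\qquad\text{and}\qquad j_{1/2}\,j_{-1/2}^2\Omega=j_{-1/2}\Omega
\]
gives $L_{-1}\Omega=\frac12j_{-1/2}^2\Omega$. From $[L_1,L_{-1}]=2L_0$ we obtain $2\Delta=\|L_{-1}\Omega\|^2=\frac14\cdot\frac12$. So the spectrum of $L_0$ lies in $\frac1{16}+\frac12\Z$, and $e^{-4\pi iL_0}=e^{-\pi i/4}$.
\end{proof}

Put $\Phi=\pm e^{\pi i/8}\theta_\tau:\tau\to\gamma\tau$, with a sign to be chosen below. Then $\sigma(\Phi)\Phi=1$. Define $b\in\End(\tau^2)$ by $c_{\tau,\tau}=\Phi b$.

\begin{proposition}\label{prop:b}
We have $\theta_{\alpha_X}=e^{-iX^2}$. For one choice of the sign of $\Phi$, it holds that $UbU^*=e^{\pi i/8}w(Q)^*$.
\end{proposition}

\begin{proof}
We compute $\theta_{\alpha_X\tau}$ in two ways. Naturality with respect to $r_X$ and the last claim of Lemma \ref{lem:r} give $\theta_{\alpha_X\tau}=\sigma(r_X)^*\theta_\tau r_X=\theta_\tau r_{2X}$. On the other hand, \eqref{eq:balance}, \eqref{eq:r} and $c_{\alpha_X,\tau}=1$ give $\theta_{\alpha_X\tau}=\theta_{\alpha_{-X}}\theta_\tau\,e^{iX^2}r_{2X}$. This proves the first statement.

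By \eqref{eq:hex}, $c_{\tau\alpha_x,\tau}=c_{\tau,\tau}$. Naturality with respect to $r_x$ therefore reads $c_{\tau,\tau}r_x=(\gamma\tau)(r_x)c_{\tau,\tau}$, that is, $br_x=\tau(r_x)b$. By \eqref{eq:U}, the operator $UbU^*w(Q)\in\End(Q)$ commutes with every $T_x$. So it is a scalar $\epsilon$.

By naturality, $c_{\gamma\tau,\tau}\Phi=(\Phi\otimes\Phi)b$. Also $\theta_{\gamma\tau}=\sigma(\theta_\tau)=\pm e^{-\pi i/8}\Phi^*$. Hence \eqref{eq:balance} becomes $\theta_{\tau^2}=e^{-\pi i/4}b^2$. Conjugating by $U$ gives $e^{-iQ^2}=e^{-\pi i/4}\epsilon^2e^{-iQ^2}$, so $\epsilon=\pm e^{\pi i/8}$. Changing the sign of $\Phi$ changes that of $\epsilon$.
\end{proof}

\subsection{The Fourier transform}
Fix the sign of $\Phi$ as in Proposition \ref{prop:b}. Then $b$ is the function $e^{\pi i/8}w^*$ of the charge of $\tau^2$. By \eqref{eq:Lambda} and normality of $\tau$,
\begin{equation}\label{eq:bb}
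\Lambda b\Lambda^*=e^{\pi i/8}w(Q)^*,\qquad\Lambda\,\tau(b)\,\Lambda^*=e^{\pi i/8}w(P)^* .
\end{equation}

\begin{proposition}\label{prop:fourier}
It holds that $r_Q\,\tau(U)=\Fcal\,l_Q\,U$ and $\sigma(U)(\Phi\otimes\Phi)=\Fcal^2U$.
\end{proposition}

\begin{proof}
By naturality, $c_{\tau,\gamma\tau}\,\tau(\Phi)=\sigma(\Phi)c_{\tau,\tau}=b$. So the two hexagons \eqref{eq:hex} read
\[
c_{\tau^2,\tau}=b\,\tau(b),\qquad c_{\tau,\tau^2}=(\Phi\otimes\Phi)\,\tau(b)\,b .
\]
Since $c_{\alpha_Q,\tau}=1$, naturality with respect to $U$ gives $U=\tau(U)\,c_{\tau^2,\tau}$. By \eqref{eq:bb} and \eqref{eq:fresnel},
\[
r_Q\,\tau(U)=w(Q)\,\Lambda\,\tau(b)^*b^*=e^{-\pi i/4}\,w(Q)w(P)w(Q)\,\Lambda=\Fcal\Lambda .
\]
This is the first identity. In the same way, $\sigma(U)\,c_{\tau,\tau^2}=c_{\tau,\alpha_Q}\,\tau(U)=e^{iQ^2}r_Q\Fcal\Lambda$. Moreover,
\[
\Lambda\,b^*\tau(b)^*=e^{-\pi i/4}w(Q)w(P)\Lambda=\Fcal\,w(Q)^*\Lambda=\Fcal\,e^{-iQ^2}r_QU .
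\]
Hence $\sigma(U)(\Phi\otimes\Phi)=e^{iQ^2}r_Q\,\Fcal^2\,e^{-iQ^2}r_Q\,U$. This equals $\Fcal^2U$, because $r_Q\Fcal^2=\Fcal^2r_{-Q}$.
\end{proof}

\subsection{Identifying the crossed braided structure}\label{sec:equivalence}

\begin{theorem}\label{thm:main}
The functor $\M:\TY\to\Ccal$ given by $\M(X)=\alpha_X$ and $\M(K\cdot\tau)=K\cdot\tau$ is an equivalence of $\Z/2$-crossed braided $\mathrm W^*$-tensor categories. Its structure maps $\Psi_{A,B}:\M A\otimes\M B\to\M(A\otimes B)$ and $\Phi_A:\M(\sigma A)\to\gamma\M A$ are
\[
\Psi_{X,Y}=1,\quad\Psi_{X,\tau}=l_X,\quad\Psi_{\tau,X}=r_X,\quad\Psi_{\tau,\tau}=U,\qquad\Phi_X=1,\quad\Phi_\tau=\Phi .
\]
\end{theorem}

\begin{proof}
By Theorems \ref{thm:C0} and \ref{thm:C1}, $\M$ is a degree-preserving equivalence of $\mathrm W^*$-categories. The structure maps, extended by the identity on multiplicities of $\tau$, are unitary and natural, and $l_0=r_0=1$. By substitution, it suffices to check the axioms on real numbers and on $\tau$.

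\emph{Associators.} We need $\M(a_{A,B,C})\Psi_{A\otimes B,C}(\Psi_{A,B}\otimes1)=\Psi_{A,B\otimes C}(1\otimes\Psi_{B,C})$. This is trivial for three real numbers. The other seven cases are
\begin{align*}
(x,y,\tau)&:\ l_{x+y}=l_x\alpha_x(l_y), & (\tau,\tau,x)&:\ T_xU=U\tau(r_x),\\
(\tau,x,y)&:\ r_yr_x=r_{x+y}, & (\tau,x,\tau)&:\ e^{-ixQ}Ur_x=U\tau(l_x),\\
(x,\tau,y)&:\ e^{-ixy}r_yl_x=l_x\alpha_x(r_y), & (x,\tau,\tau)&:\ T_{-x}Ul_x=\alpha_x(U),\\
&&(\tau,\tau,\tau)&:\ \Fcal\,l_QU=r_Q\tau(U).
\end{align*}
The left column follows from \eqref{eq:r} and \eqref{eq:l}. The first two identities on the right follow from \eqref{eq:U}, and the last is Proposition \ref{prop:fourier}. For $(x,\tau,\tau)$, \eqref{eq:U} gives $Ul_x=e^{-ix^2}e^{ixQ}T_xU=T_xe^{ixQ}U$. On the other side, naturality gives $c_{\alpha_x,\alpha_Q}\alpha_x(U)=Uc_{\alpha_x,\tau^2}=U$, so $\alpha_x(U)=e^{ixQ}U$ by \eqref{eq:cY}.

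\emph{The action.} Compatibility with the group law is $\sigma(\Phi)\Phi=1$. Compatibility with $\Psi$ consists of
\[
\sigma(r_x)\Phi=\Phi r_{-x},\qquad\sigma(l_x)\,\alpha_{-x}(\Phi)=\Phi l_{-x},\qquad\sigma(U)(\Phi\otimes\Phi)=\Fcal^2U .
\]
The first two follow from Lemma \ref{lem:r}, since $\alpha_{-x}$ fixes $\Phi\in\A(I)$. The third is Proposition \ref{prop:fourier}.

\emph{The braiding.} The four conditions are
\[
c_{\alpha_x,\alpha_y}=e^{-ixy},\quad c_{\alpha_x,\tau}=r_x^*\,w(x)\,l_x,\quad c_{\tau,\alpha_x}=l_{-x}^*\,w(x)\,r_x,\quad c_{\tau,\tau}=\Phi\,U^*e^{\pi i/8}w(Q)^*U .
\]
The right-hand sides of the second and third are $1$ and $e^{ix^2}r_{2x}$. So the conditions are \eqref{eq:cY}, (L3), \eqref{eq:r} and Proposition \ref{prop:b}, respectively.
\end{proof}

Together with Theorem \ref{thm:general}, this proves the equivalence in Theorem \ref{thmA}. The uniqueness statement is independent of the net.

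\begin{proposition}\label{prop:unique}
Every $\Z/2$-crossed braided structure $(\sigma',\beta')$ on $\TY$ with $\sigma'X=-X$ on $\Hilb\,\R$ is equivalent to that of Definition \ref{def:TY}.
\end{proposition}

\begin{proof}
As $\sigma'\tau\cong\tau$, we may assume that $\sigma'$ and $\sigma$ have the same underlying functor. By naturality, $\beta'_{X,\tau}$ and $\beta'_{\tau,X}$ commute with $\End(X)$, so they are functions of $X$. Write $\beta'_{X,\tau}=\kappa_X\beta_{X,\tau}$. We compare the hexagons for $\beta'$ with those for $\beta$. The one for braiding $A$ past $B\otimes C$ is denoted by $(A;B,C)$, and the one for braiding $A\otimes B$ past $C$ by $(A,B;C)$.

The hexagon $(X;\tau,Y)$ gives $\beta'_{X,Y}=\beta_{X,Y}$. Then $(X;\tau,\tau)$ gives $\kappa_X^2=1$, and $(X,Y;\tau)$ gives $\kappa_{X+Y}=\kappa_X\kappa_Y$. So $\kappa_x=\kappa_{x/2}^2=1$ for real $x$. Since $T_x:Q+x\to Q$ is an isomorphism, $\kappa_Q$ is translation invariant, hence constant. As $X+Q$ is isomorphic to a multiple of $Q$, we get $\kappa_X\kappa_Q=\kappa_Q$, so $\kappa_X=1$. Thus $\beta'_{X,-}=\beta_{X,-}$ for all $X$.

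The hexagon $(\tau,x;\tau)$ now shows that $\beta'_{\tau,\tau}\beta_{\tau,\tau}^*\in\End(Q)$ commutes with $T_x$, so it is a scalar. Hence $\beta'_{\tau,A}=(\phi_A\otimes1_\tau)\beta_{\tau,A}$ for a natural unitary $\phi:\sigma\to\sigma'$. Since $-\otimes\tau$ is faithful, the hexagons $(\tau;A,B)$ say that $\phi$ is monoidal. Since $\beta'_{Q,A}=\beta_{Q,A}$, the hexagons $(\tau,\tau;A)$ say that $\phi$ intertwines the isomorphisms $\sigma^2\cong\mathrm{Id}$ and $\sigma'^2\cong\mathrm{Id}$. So the identity functor, equipped with $\phi$, is the required equivalence.
\end{proof}

\section{The representations of the fixed-points net}\label{sec:fixed}

The passage to $\Heis^{\Z/2}$ is made, as in \cite{MS26c}, by the following general result.

\begin{theorem}[{\cite[Thm.~4.19]{MS26b}}]\label{thm:orbifold}
If a finite group $G$ acts faithfully on a conformal net $\mathcal B$, then $\Rep(\mathcal B^G)$ and $(\Rep^G(\mathcal B))^G$ are equivalent as balanced $\mathrm W^*$-tensor categories.
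\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
An equivalence of crossed braided categories induces a braided equivalence of their equivariantizations. Combine Theorem \ref{thmA} with Theorem \ref{thm:orbifold}.
\end{proof}

By Proposition \ref{prop:b} and the definition of $\Phi$, the crossed balance corresponds under $\M$ to
\[
\theta_X=e^{-iX^2},\qquad\theta_\tau=\pm e^{-\pi i/8}.
\]
In particular, $\Rep(\Heis)$ is $\Hilb\,\R$ with braiding $e^{-iXY}$ and balance $e^{-iX^2}$. The categories $\Hilb\,\R$ and $\TY$ underlie continuous tensor categories \cite[Ex.~3.11 and Prop.~4.3]{MS25}. The action is induced by the reflection of $\R$, and the braiding and the balance are given by continuous functions. Hence $\Rep(\Heis)$ is a balanced continuous tensor category, and $\Rep(\Heis^{\Z/2})$ is the equivariantization of a $\Z/2$-crossed balanced one. The sign of $\theta_\tau$ is the subject of a conjecture in \cite{MS26c}. It plays no role in the theorems above, and we do not determine it.

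\end{document}
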